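# Alignment-free registration of laser-written quantum emitters in ellipsoidal solid immersion lenses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Femtosecond laser writing can place single quantum emitters deep inside solid immersion lenses. At present the writing beam must be aligned to each lens in turn, and the alignment error is passed on to the emitter. In silicon carbide, this approach has given a root-mean-square (rms) lateral error of about 330 nm.

Here, we show theoretically that the alignment step can be removed. An ellipsoidal lens under a collimated, linearly polarized pulse writes an emitter at its own focus wherever the beam is centered, and it is the only single refracting surface with a perfect focus that behaves in this way. We obtain the vector focal field in closed form. For the reported writing parameters, it predicts zero mean offset and an rms lateral error of 56 nm at a depth of 7.5 µm. We also prove a lower limit on the error of any monochromatic writing field, which is 27 nm for these parameters. One pulse of less than 1 mJ should expose $10^5$ lenses at once. All results are analytical and have not been tested experimentally.

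---

Optically addressable defects in diamond and silicon carbide (SiC) serve as quantum network nodes and as sensors [1]. Both uses are limited by photon collection, because a high-index host traps most of the emitted light. Solid immersion lenses (SILs) recover part of this light [2] and can be etched in large arrays [3], but each lens needs an emitter at its focus.

One route is to locate an existing emitter and mill a lens around it [4], which is slow. Another is to use a single mask both to implant ions and to etch the structure [5,6]. This is parallel and self-aligned, but the emitters are shallow. In a recent realization in SiC, they lie about 50 nm below the surface, at random lateral positions in pillars 300–800 nm wide [6].

Laser writing reaches much greater depths. Relative to the writing grid, emitters have been placed to 30–40 nm in diamond [7] and about 80 nm in SiC [8], and their spread about the beam center has been modeled statistically [9]. Writing has also been performed through a macroscopic SIL [10], in cavities [11,12] and in nanopillars [13].

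Jones *et al.* [14] wrote single emitters into prefabricated hemispherical SILs without markers. They found mean offsets of 260 nm in $x$ and 60 nm in $y$, with standard deviations of 170 nm and 90 nm. Together these give an rms lateral error of 329 nm. They pointed to beam positioning and stage stepping as likely causes, and suggested that a photonic structure might itself make registration unnecessary. Laser writing into such structures has nevertheless remained serial [6].

Here, we work out a scheme in which the lens does all of the focusing, so that the beam position drops out. Several ingredients are known. The perfect focus of an ellipsoid goes back to Descartes, and elliptical SILs have been proposed for photon collection [15]. Microlens arrays [16] and microspheres [17] have been used to focus writing pulses. Our contribution is the registration theory: the cancellation of alignment error, the resulting emitter distribution and its tolerances, and a limit that no writing field can beat.

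We model defect creation as a Poisson process with density proportional to $|\mathbf E|^{2m}$. If exactly one emitter is created, its position has the probability density

$$
P(\mathbf r)=\frac{|\mathbf E(\mathbf r)|^{2m}}{\int|\mathbf E|^{2m}\,d^3r}. \tag{1}
$$

Numerical values use the parameters of Ref. [14]: vacuum wavelength 790 nm, index $n=2.6$, lens radius $b=5$ µm, and the exponent $m=5.75$ fitted for writing through a SIL. The wavenumbers in air and in the crystal are $k_0$ and $k=nk_0$, with $1/k=48.4$ nm. A 250 fs pulse is much longer than the focal region, so we treat it as monochromatic.

A hemisphere reduces alignment error only by a fixed factor. If the writing focus moves by $\mathbf d$ in a medium of index $n_0$, the emitter distribution moves by $(n_0/n)\mathbf d$, or $0.58\,\mathbf d$ in immersion oil. Requiring this first-order shift to vanish, while the focus stays perfect, leaves only one possibility (SI section 1). The incident rays must be parallel, and the surface must be an ellipsoid of revolution. In air, its eccentricity is $1/n$ and its long semi-axis is

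$$
a=\frac{nb}{\sqrt{n^2-1}}=5.42\ \text{µm}. \tag{2}
$$

The lens is thus 8% taller than a hemisphere of the same footprint. Its focus lies 7.5 µm below the apex and at least 5.4 µm from every surface. No objective is needed.

For a plane-wave pulse, the independence from alignment is exact in Maxwell's equations. Translating the sample in any direction only delays the pulse, so the emitter distribution in the frame of the lens cannot change. At normal incidence, a rotation by $\pi$ about the lens axis only reverses the sign of the incident field. For a lens and permittivity tensor with this twofold symmetry, the mean lateral offset is therefore exactly zero. These two statements hold for any dependence of the creation rate on intensity.

The cancellation survives when the beam does not illuminate the lens evenly. We place the origin at the focus, with the beam along $z$ and polarized along $x$. Refracted rays have unit direction $\mathbf s$, with $c=s_z$ between $1/n$ and 1. In the vector Debye theory [18], including Fresnel transmission, the field is (SI section 2)

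$$
\mathbf E(\mathbf r)=-\frac{ik_0a}{\pi}\int_{c\ge 1/n} A(\mathbf s)\,\frac{nc-1}{n-c}\left(\hat{\mathbf x}-\frac{s_x}{c}\hat{\mathbf z}\right)e^{ik\mathbf s\cdot\mathbf r}\,d\Omega , \tag{3}
$$

where $A(\mathbf s)$ is the incident amplitude on the ray that is refracted into $\mathbf s$.

For a flat wavefront, $A$ is real, and so is every factor multiplying the exponential under the integral. Reversing $\mathbf r$ then conjugates the integral, as in the scalar symmetry of Collett and Wolf [19]. Hence

$$
P(-\mathbf r)=P(\mathbf r),\qquad \int\mathbf r\,P(\mathbf r)\,d^3r=0. \tag{4}
$$

Within this theory, the mean emitter position is the focus in all three dimensions, for any real amplitude profile. The beam may be off-center, uneven or partly blocked. The argument needs linear polarization, since other polarizations make the vector amplitude complex.

What remains is the statistical spread. For uniform illumination, the focus is the unique maximum of $|\mathbf E|^2$, and the variances are (SI section 3)

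$$
\sigma_j^2=\frac{1}{2mk^2h_j}\left[1+\frac{\gamma_j}{m}+O(m^{-2})\right], \tag{5}
$$

with $(h_x,h_y,h_z)=(0.1070,\,0.1650,\,0.0201)$ and $(\gamma_x,\gamma_y,\gamma_z)=(-0.28,\,-0.17,\,0.12)$.

Table I lists the leading-order values. At $m=5.75$, the $\gamma_j$ terms change them by less than 3%. The predicted rms lateral error is 56 nm, about one sixth of the error measured in Ref. [14]. That measurement also contains lens imperfections and localization noise, so the comparison is between an ideal prediction and a real device.

**TABLE I.** Predicted spread about the lens focus, in nm. The mean offset is zero in each case, and $\sigma_\perp^2=\sigma_x^2+\sigma_y^2$. The last column follows from Eq. (6).

| Exponent $m$ | $\sigma_x$ | $\sigma_y$ | $\sigma_z$ | $\sigma_\perp$ | Lower limit on $\sigma_\perp$ |
|---|---|---|---|---|---|
| 3.67 (planar fit [14]) | 55 | 44 | 126 | 70 | 33 |
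| 5.75 (SIL fit [14]) | 44 | 35 | 101 | 56 | 27 |
| 69 (local exponent in the model of [9]) | 13 | 10 | 29 | 16 | 8 |

No choice of optics can do much better laterally. For any monochromatic field in a homogeneous, isotropic crystal, with any aperture, polarization and phase, the distribution in Eq. (1) obeys (SI section 4)

$$
\frac1{\sigma_x^2}+\frac1{\sigma_y^2}+\frac1{\sigma_z^2}\le\frac{4m^2k^2}{2m-1},
\qquad\text{so that}\qquad
\sigma_\perp\ge\frac{\sqrt{2m-1}}{mk}. \tag{6}
$$

This holds at finite $m$, and both constants are asymptotically sharp as $m\to\infty$. Earlier uncertainty relations for focal spots concern the energy density [20], while the analysis of Ref. [9] assumes a Gaussian beam. At $m=5.75$, the limit is 27 nm. The unaligned ellipsoid therefore comes within a factor of about two of the best field that perfectly aligned optics could supply.

Real beams are neither perfectly flat nor perfectly normal to the chip. To first order, a phase error of rms size $\Phi_{\rm rms}$ over the lens moves the intensity maximum by (SI section 5)

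$$
|\delta_j|\le\frac{\Phi_{\rm rms}}{k\sqrt{h_j}} . \tag{7}
$$

A beam tilt thus shifts the emitter by at most 3.6 nm per mrad. A Gaussian beam of 50 µm waist can be misplaced by 10 µm laterally and 1 mm axially, and the resulting lateral shift is no more than about 0.5 nm. A hemisphere would need nanometer alignment to match this.

Errors in the lens shape do move the focus, laterally by up to 2.8 times their rms height. However, the emitter moves with it. By reciprocity, $|\mathbf E(\mathbf r)|^2$ is proportional to the orientation-averaged brightness of a dipole at $\mathbf r$, viewed back along the beam at the same wavelength. For any lens with one dominant, nondegenerate focus, the mean brightness of the written emitter relative to the best position in that lens is

$$
\left(\frac{m}{m+1}\right)^{3/2}\left[1+O(m^{-2})\right]\approx0.79 . \tag{8}
$$

The leading term does not depend on the lens shape.

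Because no lens needs individual alignment, all of them can be written together. Equation (3) gives a focal intensity about 1450 times the incident intensity. The single-emitter dose of Ref. [14] then corresponds to an incident fluence of roughly 1–2 mJ/cm² (SI section 7). A $5\times5$ mm² chip, holding $1.1\times10^5$ lenses at 15 µm pitch, needs about 0.3–0.6 mJ. For identical lenses, the single-emitter yield stays above 30% if the fluence is within 10% of its optimum.

In this work, we have shown that an ellipsoidal SIL under collimated illumination removes beam position from the error budget of laser writing. The scheme is parallel and self-aligned, like shared-mask implantation, but it places emitters micrometers below the surface. Its predicted lateral error is about twice the limit for any monochromatic field.

Several questions remain open. The independence from translation under a plane wave is exact, but the widths rest on Eq. (1), the Debye approximation and an expansion in $1/m$. They omit diffraction at the lens rim, nonlinear propagation and defect diffusion. They apply to a cubic host and, to leading order, bound those in a-plane 4H-SiC (SI section 6). They would need to be recomputed for c-plane material. The scheme does not raise the single-pulse Poisson yield above $1/e$, which would require feedback [7], and it does not address the spin quality of the defects. A direct test would be to displace the beam deliberately and confirm that the mean emitter position stays fixed.

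**Supporting Information:** Derivations of the lens geometry, focal field, emitter distribution and lower limit; tolerances; birefringence; writing dose and collection efficiency.

---

## Supplementary Information

### S1. Lens geometry

**Hemisphere.** Rays converging on the center meet the surface along its normal. To first order, displacing the beam by $\mathbf d$ multiplies the ray $\mathbf s$ by $\exp(-in_0k_0\mathbf s\cdot\mathbf d)$. In the Debye integral, whose kernel is $\exp(ink_0\mathbf s\cdot\mathbf r)$, this translates the field by $(n_0/n)\mathbf d$.

**Uniqueness of the ellipsoid.** Let $\Sigma$ be a smooth, connected refracting surface. Let $S$ be the incident eikonal, with $|\nabla S|=n_0$ and $\partial_zS>0$. A perfect focus at the origin means that $S(\mathbf r)+n|\mathbf r|$ is constant on $\Sigma$.

A lateral displacement $\mathbf d$ adds $-\mathbf d\cdot\nabla S$ to this optical path. The focus stays perfect and fixed to first order, for all lateral $\mathbf d$, if and only if $\partial_xS$ and $\partial_yS$ are constant on $\Sigma$. Since $|\nabla S|$ is fixed, $\nabla S$ is then constant on $\Sigma$, so the rays are parallel.

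Taking $z$ along the rays, the surface satisfies $n_0z+n|\mathbf r|=\text{const}$. This is an ellipsoid of revolution with eccentricity $n_0/n$. Conversely, this ellipsoid focuses parallel rays perfectly, and translation leaves their wavefronts flat.

From now on $n_0=1$. The ray $\mathbf s$ enters the lens at $-\rho\,\mathbf s$, where

$$
\rho(c)=\frac{a(n^2-1)}{n(n-c)} . \tag{S1}
$$

The lens is the half of the ellipsoid that faces the beam. It extends from the apex, where $c=1$ and $\rho=a(1+1/n)$, to the equator, where $c=1/n$ and $\rho=a$. The equatorial radius is $b=a\sqrt{n^2-1}/n$, which gives Eq. (2).

### S2. Focal field

By Snell's law, the surface normal is parallel to $n\mathbf s-\hat{\mathbf z}$, whose length is $D=(n^2+1-2nc)^{1/2}$. The angles of incidence and refraction therefore satisfy

$$
\cos\theta_i=\frac{nc-1}{D},\qquad \cos\theta_t=\frac{n-c}{D}.
$$

The Fresnel amplitude coefficients become

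$$
t_s=\frac{2\cos\theta_i}{\cos\theta_i+n\cos\theta_t}=\frac{2(nc-1)}{n^2-1},
\qquad
t_p=\frac{2\cos\theta_i}{n\cos\theta_i+\cos\theta_t}=\frac{t_s}{c}. \tag{S2}
$$

Let $(\theta,\varphi)$ be the polar angles of $\mathbf s$, and write $\tau=s_x/c$. An incident field $\hat{\mathbf x}$ is transmitted as

$$
t_p\cos\varphi\,\hat{\boldsymbol\theta}-t_s\sin\varphi\,\hat{\boldsymbol\varphi}=t_s(\hat{\mathbf x}-\tau\hat{\mathbf z}).
$$

The $y$ component cancels identically.

In the Debye theory [18], a converging wave $\mathbf f(\mathbf s)e^{-ik\rho}/\rho$ produces the focal field $-(ik/2\pi)\int\mathbf f\,e^{ik\mathbf s\cdot\mathbf r}d\Omega$. This is the leading term for a lens much larger than the wavelength, and here $k_0a=43$. All optical paths to the focus are equal, so up to a constant phase $\mathbf f=A\rho\,t_s(\hat{\mathbf x}-\tau\hat{\mathbf z})$. Equations (S1) and (S2) give

$$
\rho\,t_s=\frac{2a}{n}\,w(c),\qquad w(c)=\frac{nc-1}{n-c},
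$$

and Eq. (3) follows.

For Lipschitz $A$, the amplitude extended by zero is Lipschitz on the sphere, because $w$ vanishes at the rim. One integration by parts in the polar variable about $\mathbf r$ gives $|\mathbf E|=O(1/r)$. The mean and variances of $P$ are therefore finite for $m>5/2$.

### S3. Emitter distribution

Take $A$ constant. Let $\langle\cdot\rangle$ denote the average over directions with weight $w\,d\Omega$, and define $W_j=\int_{1/n}^1w\,c^j\,dc$. Direct integration and the identity $(n-c)w=nc-1$ give

$$
W_0=(n^2-1)\ln\!\left(1+\frac1n\right)-(n-1),\qquad
W_{j+1}=nW_j-\int_{1/n}^1(nc-1)c^j\,dc .
$$

For $n=2.6$, $W_0=0.274433$, and the moments $\langle c^j\rangle=W_j/W_0$ are:

| $j$ | −2 | −1 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|---|
| $\langle c^j\rangle$ | 1.734711 | 1.287860 | 0.806092 | 0.669911 | 0.570598 | 0.495722 |

With $\psi=k[s_xx+s_yy+(c-\langle c\rangle)z]$, the normalized intensity is

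$$
I(\mathbf r)=\frac{|\mathbf E(\mathbf r)|^2}{|\mathbf E(0)|^2}=|\langle e^{i\psi}\rangle|^2+|\langle\tau e^{i\psi}\rangle|^2 . \tag{S3}
$$

**The focus is the unique maximum.** The functions $1$ and $\tau$ are orthogonal, so Bessel's inequality gives

$$
|\langle e^{i\psi}\rangle|^2+\frac{|\langle\tau e^{i\psi}\rangle|^2}{\langle\tau^2\rangle}\le1 .
$$

Here $\langle\tau^2\rangle=(\langle c^{-2}\rangle-1)/2=0.367<1$, so $I\le1$. Equality requires $|\langle e^{i\psi}\rangle|=1$. This forces $\psi$ to be constant, and hence $\mathbf r=0$.

**Widths.** Expanding Eq. (S3) gives

$$
I=1-\langle\psi^2\rangle+\langle\tau\psi\rangle^2
+\frac{\langle\psi^4\rangle}{12}+\frac{\langle\psi^2\rangle^2}{4}+\frac{\langle\tau\psi^2\rangle^2}{4}-\frac{\langle\tau\psi\rangle\langle\tau\psi^3\rangle}{3}+O(r^6). \tag{S4}
$$

The quadratic part is $-k^2(h_xx^2+h_yy^2+h_zz^2)$, where

$$
h_y=\frac{1-\langle c^2\rangle}{2},\qquad h_x=h_y-B^2,\qquad h_z=\langle c^2\rangle-\langle c\rangle^2,
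$$

and $B=\langle\tau s_x\rangle=(\langle c^{-1}\rangle-\langle c\rangle)/2=0.24088$. The maximum is unique and nondegenerate, and $I=O(r^{-2})$ at infinity. Laplace's method therefore applies to $I^m$ and gives the leading term of Eq. (5).

For the next term, write $\kappa=1-c^2$, $\Delta=c-\langle c\rangle$ and $R^2=x^2+y^2$. Averaging over azimuth, with lengths in units of $1/k$, gives

$$
\begin{aligned}
\langle\psi^4\rangle&=\tfrac38\langle\kappa^2\rangle R^4+3\langle\kappa\Delta^2\rangle R^2z^2+\langle\Delta^4\rangle z^4,\\
\langle\tau\psi^2\rangle&=\langle\kappa\Delta/c\rangle\,xz,\\
\langle\tau\psi^3\rangle&=\tfrac38\langle\kappa^2/c\rangle\,xR^2+\tfrac32\langle\kappa\Delta^2/c\rangle\,xz^2 .
\end{aligned}
$$

From the tabulated moments, the six averages are, in order of appearance, 0.15590, 0.00902, 0.00103, −0.05826, 0.24628 and 0.01638.

In the variables $\xi_j=k\sqrt{h_j}\,x_j$, Eq. (S4) becomes

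$$
\ln I=-\sum_j\xi_j^2+\sum_{j\le l}q_{jl}\,\xi_j^2\xi_l^2+O(\xi^6),
$$

with $(q_{xx},q_{yy},q_{zz})=(-0.128,-0.071,-0.038)$ and $(q_{xy},q_{xz},q_{yz})=(-0.097,0.296,0.179)$. Averaging the quartic term over a Gaussian of variance $1/(2m)$ in each $\xi_j$ gives

$$
\gamma_j=3q_{jj}+\tfrac12\sum_{l\ne j}q_{jl},
$$

where $q_{lj}=q_{jl}$. These are the values quoted with Eq. (5). The expansion is asymptotic, and we have not bounded its remainder at a fixed $m$.

### S4. Lower limit on the placement error

Let $\mathbf E\neq0$ satisfy $\nabla^2\mathbf E=-k^2\mathbf E$ throughout space. Write $u=|\mathbf E|$ and $p=2m\ge2$, and assume that $Z=\int u^p$ is finite. We use a standard $L^p$ energy estimate followed by the Cramér–Rao argument.

Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, equal to 1 for $r<L$, vanishing for $r>2L$, and with $|\nabla\chi|\le2/L$. Multiply the wave equation by $\chi^2u^{p-2}\mathbf E^*$, integrate by parts and take the real part. Since $\mathrm{Re}(\mathbf E^*\cdot\partial_j\mathbf E)=u\,\partial_ju$,

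$$
\int\chi^2u^{p-2}\left[|\nabla\mathbf E|^2+(p-2)|\nabla u|^2\right]
=k^2\int\chi^2u^p-2\int\chi\,u^{p-1}\nabla\chi\cdot\nabla u .
$$

Set $K_L=\int\chi^2u^{p-2}|\nabla u|^2$. Using $|\nabla\mathbf E|\ge|\nabla u|$ on the left and the Cauchy–Schwarz inequality on the right,

$$
(p-1)K_L\le k^2Z+\frac4L\sqrt{K_LZ}.
$$

Letting $L\to\infty$ gives $\int u^{p-2}|\nabla u|^2\le k^2Z/(p-1)$. For $P=u^p/Z$, the Fisher informations $J_j=\int(\partial_jP)^2/P$ therefore satisfy

$$
\sum_jJ_j=\frac{p^2}{Z}\int u^{p-2}|\nabla u|^2\le\frac{p^2k^2}{p-1}.
$$

If $\sigma_j$ is finite, integration by parts and Cauchy–Schwarz give

$$
1=-\int(x_j-\bar x_j)\,\partial_jP\le\sigma_j\sqrt{J_j}.
$$

Thus $\sigma_j^{-2}\le J_j$, which also holds trivially if $\sigma_j$ is infinite. Summing over $j$ proves the first inequality of Eq. (6). The second follows from $(\sigma_x^2+\sigma_y^2)(\sigma_x^{-2}+\sigma_y^{-2})\ge4$.

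**Sharpness.** Consider the Maxwell field with plane-wave amplitude $g(c)e^{i\varphi}\hat{\boldsymbol\varphi}$, where $g\ge0$ is smooth, even and supported inside $(-1,1)$. Taking averages with weight $g$ and resolving the field into circular components gives

$$
I=|\langle e^{i\psi}\rangle|^2+|\langle e^{2i\varphi}e^{i\psi}\rangle|^2 .
$$

Bessel's inequality gives $I\le1$, with equality only if $e^{i\psi}=\alpha+\beta e^{-2i\varphi}$ for constants $\alpha$ and $\beta$. Unit modulus forces $\alpha\beta=0$. Since $e^{i\psi}$ does not wind as $\varphi$ varies, $\beta=0$, and hence $\mathbf r=0$.

The second term of $I$ is $O(r^4)$. Therefore $h_x=h_y=(1-\langle c^2\rangle)/2$ and $h_z=\langle c^2\rangle$, which sum to 1. Laplace's method gives $\sum_j\sigma_j^{-2}=2mk^2[1+O(1/m)]$, matching the first inequality. Concentrating $g$ near $c=0$ brings $\sigma_\perp^2$ arbitrarily close to $2/(mk^2)$ at leading order, matching the second.

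### S5. Tolerance to beam and lens errors

Add a small phase error $\Phi(\mathbf s)$ to Eq. (S3). To second order in $\Phi$ and $\mathbf r$,

$$
I=1-Q(k\mathbf s\cdot\mathbf r+\Phi),\qquad Q(f)=\mathrm{Var}f-\langle\tau f\rangle^2 .
$$

Because $\langle\tau\rangle=0$ and $\langle\tau^2\rangle<1$, we have $0\le Q(f)\le\mathrm{Var}f$. At the intensity maximum $\boldsymbol\delta$, the function $-k\mathbf s\cdot\boldsymbol\delta$ is the $Q$-orthogonal projection of $\Phi$ onto the linear functions of $\mathbf s$. Hence

$$
k^2\sum_jh_j\delta_j^2\le Q(\Phi)\le\mathrm{Var}\,\Phi\equiv\Phi_{\rm rms}^2,
$$

which proves Eq. (7). The coefficients are 148, 119 and 341 nm per radian along $x$, $y$ and $z$. At leading order in $1/m$, the mean emitter position follows the maximum.

**Tilt.** A small tilt $\boldsymbol\alpha$ gives $\Phi=-k_0\rho\,\boldsymbol\alpha\cdot\mathbf s$. Since $\rho\le a(1+1/n)=7.5$ µm, we have $\Phi_{\rm rms}\le k_0\alpha\,a(1+1/n)\sqrt{h_y}$. The lateral shift is then at most

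$$
\frac{\alpha\,a(1+1/n)}{n}\sqrt{\frac{h_y}{h_x}}=3.6\ \text{nm}\times\frac{\alpha}{1\ \text{mrad}} .
$$

**Finite beam.** A 50 µm waist has Rayleigh range $z_R=9.9$ mm. Within 1 mm of the waist, the wavefront curvature is at most $1\,\text{mm}/z_R^2=1.0\times10^{-5}$ µm⁻¹. An offset of 10 µm thus produces a local tilt of at most 0.10 mrad, contributing $2.5\times10^{-3}$ rad to $\Phi_{\rm rms}$. The curvature across the lens and the Gouy phase add at most $0.5\times10^{-3}$ and $0.3\times10^{-3}$ rad. Equation (7) then gives about 0.5 nm.

**Shape.** A small normal displacement $\zeta$ of the surface adds the phase $k_0(n\cos\theta_t-\cos\theta_i)\zeta=k_0D\zeta$. Since $D\le\sqrt{n^2-1}=2.4$, Eq. (7) bounds the lateral shift by $2.8\,\langle\zeta^2\rangle^{1/2}$. Rotationally symmetric errors cause no lateral shift.

**Brightness.** By Lorentz reciprocity, a dipole $\mathbf p$ at $\mathbf r$ radiates into the reversed writing mode with amplitude proportional to $\mathbf p\cdot\mathbf E(\mathbf r)$. Its orientation-averaged power in that mode is thus proportional to $I(\mathbf r)$, for any reciprocal lens.

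Normalize $I$ to its maximum and set $Z_m=\int I^m$, taken over the written region. The mean relative brightness is $Z_{m+1}/Z_m$. For a unique, nondegenerate interior maximum, Laplace's method gives $Z_m=Cm^{-3/2}[1+C_1/m+O(m^{-2})]$. The constant $C$ cancels in the ratio and $C_1$ enters only at order $m^{-2}$, which gives Eq. (8).

### S6. Birefringence of 4H-SiC

The two indices of 4H-SiC differ by about 0.05. This changes ray amplitudes only at the 2% level, which we neglect. It changes phases by a few radians, which we retain.

Take an a-plane wafer with the optic axis and the incident polarization both along $x$. Shape the lens for the extraordinary wave:

$$
z+\sqrt{n_o^2x^2+n_e^2(y^2+z^2)}=\text{const}.
$$

All extraordinary rays then arrive in phase. The ordinary component, polarized along $(0,c,-s_y)$, acquires a relative phase $\Theta(\mathbf s)$ that is even in both $s_x$ and $s_y$. With $\beta=s_y^2/(c^2+s_y^2)$, the vector $(1,0,-\tau)$ in Eq. (3) is replaced by

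$$
\mathbf v=\left(1,\ \ (e^{i\Theta}-1)\frac{\tau s_yc}{c^2+s_y^2},\ \ -\tau\left[1-\beta+\beta e^{i\Theta}\right]\right).
$$

The three components have different parities in $(s_x,s_y)$ and are therefore orthogonal. Also, $|v_y|^2+|v_z|^2=\tau^2$. The Bessel argument of section S3 again makes the focus the unique maximum.

The component $E_x$ is unchanged, and $E_y$ enters $I$ only at fourth order. In $E_z$, the constant $B$ is replaced by $B'=\langle\tau s_x(1-\beta+\beta e^{i\Theta})\rangle$. Since $\tau s_x\ge0$ and $0\le\beta\le1$, we have $|B'|\le B$.

Thus $h_y$ and $h_z$ are unchanged and $h_x$ cannot decrease. The leading-order widths are no larger than in the isotropic case. The exact plane-wave statements still hold, although the point symmetry of Eq. (4) is no longer exact.

### S7. Writing dose and collection efficiency

**Dose.** Equation (3) gives $|\mathbf E(0)|=2k_0aW_0|A|=23.6\,|A|$. The intensity gain, including the index of the crystal, is $n(2k_0aW_0)^2\approx1450$.

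Single emitters were obtained in Ref. [14] with 1.8 nJ pulses and an estimated waist of 190 nm. This is a focal fluence of 1.6–3.2 J/cm², depending on whether a flat or Gaussian profile is assumed. Dividing by the gain gives 1.1–2.2 mJ/cm², or 0.27–0.55 mJ over 0.25 cm². These estimates are only as accurate as that waist.

Light entering the flat surface between lenses has $I=[2/(n+1)]^2/23.6^2=5.5\times10^{-4}$. The volume of a 500 µm substrate per lens is about $5\times10^7$ times the writing volume $(2\pi)^{3/2}\sigma_x\sigma_y\sigma_z$. Even if the exponent falls to $m=3$ at low intensity, this light creates fewer than 0.01 stray defects per focal defect. We assume that the back-surface reflection is suppressed.

The mean emitter number $\mu$ scales as the $m$-th power of the fluence. A variation of ±10% about $\mu=1$ gives $0.55\le\mu\le1.73$, over which the single-emitter probability $\mu e^{-\mu}$ exceeds 0.30.

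**Collection.** From Eq. (S2), the power transmissions are

$$
T_s=\frac{4n(n-c)(nc-1)}{(n^2-1)^2},\qquad T_p=\frac{T_s}{c^2}.
$$

For a dipole along $x$ at the focus, the fraction of the emission that leaves the lens as a collimated beam is

$$
\frac{3}{8\pi}\int\left(T_pc^2\cos^2\varphi+T_s\sin^2\varphi\right)d\Omega
=\frac34\int_{1/n}^1T_s\,dc
=\frac{(n-1)(3n+1)}{2n(n+1)^2}=0.21 .
$$

The same ray calculation with an objective of numerical aperture 0.9 gives 0.035 for a flat surface and 0.26 for an ideal hemisphere. The ellipsoid therefore keeps most of the collection benefit of the hemisphere, about sixfold over a flat surface, without requiring a high-aperture objective.
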